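\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\PDL}{\mathcal{PDL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PiE}{\Pi^{\mathsf{EXP}}_2}

\title{Short Proofs for Coherence in Dependence Logic}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A formula of dependence logic is $k$-coherent if every team that falsifies it has a falsifying subteam with at most $k$ elements. Barlag et al.\ recently proved that a quantifier-free formula is $k$-coherent for some $k$ exactly when it is first-order rewritable, and that strong coherence characterizes rewritability of universal formulas in the same way. Their proofs rest on the Łoś-Tarski preservation theorem. We obtain both equivalences, in both directions, from one short compactness argument that needs no preservation theorem and no substructures. We also give a direct proof of their main complexity result, that $k$-coherence of propositional formulas is $\PiE$-complete for each $k\geq 2$. Our reduction is many-one rather than truth-table, which answers one of their questions.
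\end{abstract}

\section{Introduction}

In team semantics, which goes back to Hodges~\cite{Hodges}, a formula is evaluated on a set of assignments, called a \emph{team}. Väänänen's dependence logic~\cite{Vaananen} uses this setting to add functional dependencies to first-order logic as atomic formulas. A disjunction holds when the team can be split between the two disjuncts. This hidden quantification over subteams makes model checking $\NP$-complete already for some quantifier-free formulas~\cite{Kontinen13}.

Jarmo Kontinen~\cite{KontinenThesis,Kontinen13} singled out the \emph{coherent} formulas, whose failure can always be detected on a subteam of bounded size. He showed that a coherent quantifier-free formula is \emph{first-order rewritable}: it can be expressed by a first-order sentence with a relation symbol for the team. Fröhlich~et~al.~\cite{FKM} asked about the converse, and Barlag~et~al.~\cite{Barlag} proved it. They show that a rewriting is preserved under substructures, make it universal by the Łoś-Tarski theorem, and count the assignments in a small substructure on which it fails. A second argument of the same kind treats universal formulas and \emph{strong} coherence.

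In this paper, we observe that the universal sentence need not be obtained from a preservation theorem, because the candidates are known in advance. For each $k$, a universal sentence $\sigma_k$ says that all subteams with at most $k$ elements satisfy the formula. Together, these sentences say that the whole team does. If a single first-order sentence says so too, then by compactness some $\sigma_k$ already does, and this is $k$-coherence. The same few lines cover universal formulas and give Kontinen's direction as well.

We then turn to the complexity of $k$-coherence in propositional dependence logic. Barlag~et~al.\ prove $\PiE$-hardness by a bounded-truth-table reduction from entailment. It makes two queries, one of which depends on a separate $\mathsf{NEXPTIME}$-hardness proof and serves to check entailment on small teams. We show that adding $k$ dummy variables makes this check unnecessary. What remains is a single many-one reduction.

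\subparagraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rewrite} proves the characterization of rewritability, and Section~\ref{sec:complexity} the completeness result.

\subparagraph*{Related work}
The statements in Section~\ref{sec:rewrite} are known from~\cite{Barlag,KontinenThesis,Kontinen13}; our contribution there is the shorter route. Describing subteams of bounded size in first-order logic is Kontinen's idea~\cite{Kontinen13}, and Ciardelli and Grilletti~\cite{CG} use a related translation in inquisitive logic. Lemma~\ref{lem:finite} is the quantifier-free case of the $\omega$-coherence theorem of~\cite{Barlag}, which is derived there through strict $\Sigma^1_1$-sentences and diagrams. We prove it directly, following the topological proof of the de Bruijn-Erdős colouring theorem~\cite{dBE,Gottschalk}. Passing from an infinite axiomatization to a finite part of it is a textbook step, which also ends the usual proof of the Łoś-Tarski theorem. In Section~\ref{sec:complexity}, the formulas $\delta$ and $\psi$ come from Hannula's lower bound for entailment~\cite{Hannula}, which builds on work of Virtema~\cite{Virtema}. The idea of testing their conjunction for coherence is from~\cite{Barlag}. The padding that removes the second query is what we add.

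\section{Preliminaries}\label{sec:prelim}

Fix a vocabulary $\tau$. \emph{Quantifier-free} formulas are built with $\land$ and $\lor$ from first-order literals over $\tau$ and dependence atoms $\dep(\vec u,v)$, where $\vec u$ may be empty. \emph{Universal} formulas may also use $\forall$.

Let $\calA$ be a $\tau$-structure, finite or infinite, with universe $A$. A \emph{team} $T$ is a set of assignments into $A$ with a common domain of variables. If this domain is $\vec x$, we put $\Rel(T)=\{s(\vec x)\mid s\in T\}$. For a tuple $\vec y$ of further variables, $T^{\vec y}_A$ consists of all extensions of members of $T$ by values for $\vec y$. If $\vec y$ is empty, then $T^{\vec y}_A=T$. We always name bound variables apart from the domain of the team.

\begin{definition}
The relation $\calA\models_T\varphi$, read ``$T$ satisfies $\varphi$'', is given by the following clauses.
\begin{itemize}
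\item $T$ satisfies a literal if every $s\in T$ does.
\item $T$ satisfies $\dep(\vec u,v)$ if any $s,t\in T$ with $s(\vec u)=t(\vec u)$ have $s(v)=t(v)$.
\item $T$ satisfies $\varphi_1\land\varphi_2$ if it satisfies both conjuncts.
\item $T$ satisfies $\varphi_1\lor\varphi_2$ if $T=T_1\cup T_2$, where $T_i$ satisfies $\varphi_i$ for $i=1,2$.
\item $T$ satisfies $\forall y\,\varphi$ if $T^y_A$ satisfies $\varphi$.
\end{itemize}
\end{definition}

Three standard facts follow at once by induction~\cite{Vaananen}. The empty team satisfies every formula. Satisfaction passes to subteams (\emph{downward closure}). A formula without dependence atoms holds in a team exactly when it holds classically under each member (\emph{flatness}).

\section{Coherence and rewritability}\label{sec:rewrite}

We first recall the notions to be compared. A \emph{$k$-subteam} is a subteam with at most $k$ elements. This is the sense in which ``$k$-element subteam'' is used in the proofs of~\cite{Barlag}; if exactly $k$ elements were required, smaller teams would pass the tests below vacuously.

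\begin{definition}[Coherence and strong coherence, \cite{KontinenThesis,Kontinen13}]
Let $k\geq 1$, and let $\calA$ and $T$ range over all $\tau$-structures and all teams with domain $\vec x$.
\begin{itemize}
\item A formula $\varphi(\vec x)$ is \emph{$k$-coherent} if $\calA\models_T\varphi$ whenever every $k$-subteam of $T$ satisfies~$\varphi$.
\item A formula $\varphi(\vec x)=\forall\vec y\,\theta$ with $\theta$ quantifier-free is \emph{strongly $k$-coherent} if $\calA\models_T\varphi$ whenever every $k$-subteam of $T^{\vec y}_A$ satisfies $\theta$.
\end{itemize}
A formula is \emph{(strongly) coherent} if it is (strongly) $k$-coherent for some $k$.
\end{definition}

In both cases the converse implication holds by downward closure. When $\vec y$ is empty, the two notions are the same.

\begin{definition}
Let $R\notin\tau$ be a relation symbol of arity $|\vec x|$. A \emph{rewriting} of $\varphi(\vec x)$ is a sentence $\varphi^*$ over $\tau\cup\{R\}$ such that, for all $\calA$ and all teams $T$ with domain $\vec x$,
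\[
\calA\models_T\varphi\iff(\calA,\Rel(T))\models\varphi^*.
\]
We call $\varphi$ \emph{first-order rewritable} if it has a first-order rewriting.
\end{definition}

The proof needs two facts about quantifier-free formulas. The first says that finite subteams decide satisfaction.

\begin{lemma}\label{lem:finite}
Let $\theta$ be quantifier-free. If all finite subteams of a team $X$ satisfy $\theta$ in $\calA$, then so does $X$.
\end{lemma}
\begin{proof}
We use induction on $\theta$. The failure of a literal or a dependence atom is witnessed by at most two assignments, and the case of conjunction is immediate.

Let $\theta=\theta_1\lor\theta_2$. For finite $S\subseteq X$, let $C_S$ be the set of colourings $c\in\{1,2\}^X$ such that $S\cap c^{-1}(i)$ satisfies $\theta_i$ for $i=1,2$. This set is closed in the product topology, since membership depends only on the values of $c$ on $S$. By the hypothesis and downward closure, $C_S\neq\emptyset$ and $C_{S\cup S'}\subseteq C_S\cap C_{S'}$. As $\{1,2\}^X$ is compact, some $c$ lies in every $C_S$. All finite subteams of $c^{-1}(i)$ then satisfy $\theta_i$. By induction $c^{-1}(i)$ satisfies $\theta_i$, so $X$ satisfies $\theta$.
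\end{proof}

The second fact says that subteams of bounded size can be described in first-order logic.

\begin{lemma}\label{lem:sigma}
Let $\theta(\vec x,\vec y)$ be quantifier-free and $k\geq1$. There is a universal first-order sentence $\sigma_k$ such that $(\calA,\Rel(T))\models\sigma_k$ if and only if every $k$-subteam of $T^{\vec y}_A$ satisfies $\theta$.
\end{lemma}
\begin{proof}
Take $k$ disjoint copies $\vec x_i\vec y_i$ of the variables. For $I\subseteq\{1,\dots,k\}$, define a quantifier-free first-order formula $\theta_I$ by recursion, where $\lambda$ is a literal:
\begin{align*}
\lambda_I&=\bigwedge_{i\in I}\lambda(\vec x_i,\vec y_i), &
\dep(\vec u,v)_I&=\bigwedge_{i,j\in I}(\vec u_i=\vec u_j\to v_i=v_j),\\
(\alpha\land\beta)_I&=\alpha_I\land\beta_I, &
(\alpha\lor\beta)_I&=\bigvee_{J\subseteq I}(\alpha_J\land\beta_{I\setminus J}).
\end{align*}
Let $s_1,\dots,s_k$ be assignments, not necessarily distinct, and give $\vec x_i\vec y_i$ the value $s_i(\vec x\vec y)$. By induction, $\theta_I$ is true exactly when $\{s_i\mid i\in I\}$ satisfies $\theta$. Indeed, the four clauses restate the semantics, since downward closure lets us take the two parts of a split to be disjoint. Hence we may put
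\[
\sigma_k=\forall\vec x_1\vec y_1\cdots\forall\vec x_k\vec y_k\,\bigl(R(\vec x_1)\land\dots\land R(\vec x_k)\to\theta_{\{1,\dots,k\}}\bigr).\qedhere
\]
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
For $\varphi(\vec x)=\forall\vec y\,\theta$ with $\theta$ quantifier-free, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is strongly coherent.
\item $\varphi$ has a universal first-order rewriting.
\item $\varphi$ is first-order rewritable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sigma}, $\varphi$ is strongly $k$-coherent exactly when $\sigma_k$ is a rewriting of $\varphi$. Thus 1 implies 2, and 2 trivially implies 3.

Assume 3, and let $\varphi^*$ be a first-order rewriting. Every $(\tau\cup\{R\})$-structure has the form $(\calA,\Rel(T))$. If it satisfies all the $\sigma_k$, then $T^{\vec y}_A$ satisfies $\theta$ by Lemma~\ref{lem:finite}, so the structure satisfies $\varphi^*$. In other words,
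\[
\{\sigma_1,\sigma_2,\dots\}\models\varphi^*.
\]
Since each $\sigma_k$ implies the earlier ones, the compactness theorem of first-order logic gives a $k$ with $\sigma_k\models\varphi^*$. This says that $\varphi$ is strongly $k$-coherent.
\end{proof}

Taking $\vec y$ to be empty gives the quantifier-free case.

\begin{corollary}
For a quantifier-free formula, being coherent, having a universal first-order rewriting, and being first-order rewritable are equivalent.
\end{corollary}

Barlag~et~al.\ also state one direction for ordinary coherence of universal formulas. To recover it, we use the standard prenex form: each universal formula is equivalent to some $\forall\vec y\,\theta$ with $\theta$ quantifier-free~\cite{Vaananen}.

\begin{corollary}
Every first-order rewritable universal formula is coherent.
\end{corollary}
\begin{proof}
Both properties are invariant under equivalence, so let the formula be $\varphi=\forall\vec y\,\theta$. By Theorem~\ref{thm:main}, it is strongly $k$-coherent for some $k$. Suppose that all $k$-subteams of $T$ satisfy $\varphi$. Each $k$-subteam of $T^{\vec y}_A$ lies in $S^{\vec y}_A$ for some $k$-subteam $S$ of $T$, and so satisfies $\theta$. Hence $T$ satisfies $\varphi$.
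\end{proof}

\section{The complexity of propositional coherence}\label{sec:complexity}

Propositional dependence logic $\PDL$ has the literals $p$ and $\neg p$, dependence atoms, $\land$ and $\lor$. Its teams are sets of Boolean assignments, and satisfaction $T\models\varphi$ and $k$-coherence are defined as above. We write $\delta\models\psi$ if every team that satisfies $\delta$ also satisfies $\psi$. Recall that $\PiE=\mathsf{coNEXPTIME}^{\NP}$.

We start from a standard complete problem for this class.

\begin{definition}
A \emph{$\Pi_2$-alternating dependency quantified Boolean formula} $\Phi$ consists of a propositional formula $\alpha(\vec p,q_1,\dots,q_m,r_1,\dots,r_\ell)$ and subtuples $\vec u_1,\dots,\vec u_m,\vec v_1,\dots,\vec v_\ell$ of $\vec p$. It is \emph{true} if for all Boolean functions $f_1,\dots,f_m$ there are Boolean functions $g_1,\dots,g_\ell$ such that $\alpha$ holds under every assignment $s$ with
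\[
s(q_i)=f_i(s(\vec u_i))\text{ for all }i
\qquad\text{and}\qquad
s(r_j)=g_j(s(\vec v_j))\text{ for all }j.
\]
\end{definition}

\begin{theorem}[Hannula et al.~{\cite[Section~3]{HKLV}}]\label{thm:adqbf}
Deciding whether such a $\Phi$ is true is $\PiE$-complete under polynomial-time many-one reductions.
\end{theorem}

The next result strengthens the completeness theorem of~\cite[Section~5.1]{Barlag}.

\begin{theorem}\label{thm:complexity}
Let $k\geq2$ be fixed. Deciding whether a $\PDL$-formula is $k$-coherent is $\PiE$-complete under polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
Membership is shown as in~\cite{Barlag}. Model checking is in $\NP$: guess a subteam for each node of the syntax tree and verify the semantic clauses. To refute $k$-coherence of a formula with $n$ variables, guess a team $T$, which has at most $2^n$ members. Then use the $\NP$ oracle to confirm that $T$ falsifies the formula, while each of its at most $(2^n+1)^k$ $k$-subteams satisfies it.

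For hardness, let $\Phi$ be given, with $\alpha$ in negation normal form. Add $k$ dummy variables to the $q_i$ and $k$ to the $r_j$. They do not occur in $\alpha$, and their tuples are all of $\vec p$. This leaves the truth of $\Phi$ unchanged and ensures that $m\geq1$ and $\ell\geq k$. In polynomial time, form
\[
\delta=\bigwedge_{i=1}^m\dep(\vec u_i,q_i),
\qquad
\psi=\alpha\lor\bigvee_{j=1}^{\ell}\dep(\vec v_j,r_j).
\]
By Theorem~\ref{thm:adqbf}, the following two equivalences complete the proof.
\begin{description}
\item[$\delta\land\psi$ is $k$-coherent if and only if $\delta\models\psi$.]
Every team with at most $k$ elements satisfies $\psi$: as $\ell\geq k$, each assignment can be given a dependence atom of its own. Moreover, any failure of $\delta$ is witnessed by two assignments, and $k\geq2$. So the $k$-subteams of a team $T$ all satisfy $\delta\land\psi$ exactly when $T\models\delta$. Hence $k$-coherence of $\delta\land\psi$ says precisely that $T\models\delta$ implies $T\models\delta\land\psi$.

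\item[$\delta\models\psi$ if and only if $\Phi$ is true.]
The teams that satisfy $\delta$ are the subteams of the teams
\[
T_{\vec f}=\{s\mid s(q_i)=f_i(s(\vec u_i))\text{ for all }i\}.
\]
So $\delta\models\psi$ if and only if $T_{\vec f}\models\psi$ for all $\vec f$. Since the values are Boolean, a team satisfies $\dep(\vec v_j,r_j)$ exactly when there is a function $g_j$ with $s(r_j)\neq g_j(s(\vec v_j))$ for all its members $s$. By flatness of $\alpha$, it follows that $T_{\vec f}\models\psi$ exactly when there are $g_1,\dots,g_\ell$ such that each $s\in T_{\vec f}$ satisfies $\alpha$ or has $s(r_j)\neq g_j(s(\vec v_j))$ for some $j$. Requiring this for all $\vec f$ is the definition of the truth of $\Phi$.\qedhere
\end{description}
\end{proof}

\section{Outlook}

Theorem~\ref{thm:complexity} settles the second of the two questions that close~\cite{Barlag}. Our arguments do not address the following ones.
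\begin{itemize}
\item Can $k$-coherence be decided for quantifier-free formulas? This is the first question of~\cite{Barlag}.
\item Must a quantifier-free formula be coherent if it has a first-order rewriting that is correct on finite structures only? Both compactness and the Łoś-Tarski theorem fail in that setting.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Barlag}
T.~Barlag, N.~Fröhlich, M.~Hannula, P.~G. Kolaitis, Juha Kontinen, A.~Meier, and J.~Väänänen.
Aspects of coherence in dependence logic. arXiv:2605.31269, 2026.

\bibitem{CG}
I.~Ciardelli and G.~Grilletti.
Coherence in inquisitive first-order logic. \emph{Annals of Pure and Applied Logic}, 173:103155, 2022.

\bibitem{dBE}
N.~G. de Bruijn and P.~Erdős.
A colour problem for infinite graphs and a problem in the theory of relations. \emph{Indagationes Mathematicae}, 13, 1951.

\bibitem{FKM}
N.~Fröhlich, P.~G. Kolaitis, and A.~Meier.
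Disjunctions of two dependence atoms. In \emph{CSL 2026}, LIPIcs 363, article 10, 2026.

\bibitem{Gottschalk}
W.~H. Gottschalk.
Choice functions and Tychonoff's theorem. \emph{Proceedings of the American Mathematical Society}, 2:172, 1951.

\bibitem{Hannula}
M.~Hannula.
Validity and entailment in modal and propositional dependence logics. \emph{Logical Methods in Computer Science}, 15(2), 2019.

\bibitem{HKLV}
M.~Hannula, Juha Kontinen, M.~Lück, and J.~Virtema.
On quantified propositional logics and the exponential time hierarchy. In \emph{GandALF 2016}, EPTCS 226, 2016. arXiv:1609.04097.

\bibitem{Hodges}
W.~Hodges.
Compositional semantics for a language of imperfect information. \emph{Logic Journal of the IGPL}, 5(4):539--563, 1997.

\bibitem{KontinenThesis}
Jarmo Kontinen.
\emph{Coherence and Complexity in Fragments of Dependence Logic}. PhD thesis, University of Amsterdam, 2010.

\bibitem{Kontinen13}
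Jarmo Kontinen.
Coherence and computational complexity of quantifier-free dependence logic formulas. \emph{Studia Logica}, 101(2):267--291, 2013.

\bibitem{Vaananen}
J.~Väänänen.
\emph{Dependence Logic}. Cambridge University Press, 2007.

\bibitem{Virtema}
J.~Virtema.
Complexity of validity for propositional dependence logics. \emph{Information and Computation}, 253:224--236, 2017.

\end{thebibliography}

\end{document}
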